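\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{microtype}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
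\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\hf}{hf}
\newcommand{\remb}{\rho_{\mathrm{emb}}}
\newcommand{\rdiff}{\rho_{\mathrm{diff}}}
\newcommand{\rhom}{\rho_{\mathrm{homeo}}}
\newcommand{\rtop}{\rho_{\mathrm{top}}}

\title[Relative monodromy kernels]{Relative monodromy kernels for fundamental groups of discriminant complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loop of smooth divisors in a projective manifold $X$ determines a mapping class of the pair $(X,C)$, where $C$ is one of the divisors. We show that the kernel of this relative monodromy contains a nonabelian free group whenever the linear system is sufficiently ample. In complex dimension at least three this holds for the smooth mapping class group. On algebraic surfaces it holds for the topological mapping class group, in particular for plane curves of every degree $d \ge 4$, and it holds smoothly on every complete intersection other than the plane. On a simply connected surface we also determine the kernel of the map to the topological mapping class group, up to a solvable quotient.
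\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n \ge 2$, let $L$ be a very ample line bundle on $X$, and let $U_L \subset \abs{L}$ be the complement of the discriminant, with basepoint $C$. Dolgachev and Libgober \cite{DL} proposed to study $\pi_1(U_L)$ through the topology of the moving hypersurface. Writing $\Gr(C,X)$ for the space of smooth submanifolds of $X$ diffeomorphic to $C$, there are homomorphisms
\[
\pi_1(U_L) \xrightarrow{\ \remb\ } \pi_1(\Gr(C,X)) \longrightarrow \pi_0 \Diff(X,C) \longrightarrow \pi_0\Homeo(X,C).
\]
As in \cite{Sal26}, we call $\remb$ the {\em embedded monodromy}. The composites $\rdiff$ and $\rhom$ with values in the last two groups are the {\em relative monodromies}. When $n=2$, restriction to $C$ gives the usual representation $\rtop\colon \pi_1(U_L) \to \Mod(C)$.

It is known that $\rtop$ loses a great deal. Its kernel was studied for plane quartics by Kuno \cite{Kuno} and Harris \cite{Harris}, and Salter \cite{Sal24} showed that it contains a nonabelian free group for plane curves of every degree $d \ge 4$. Salter's elements are detected by the method of Carlson--Toledo \cite{CT}, that is, by the homology of a cyclic cover of $X$ branched along $C$. This is a topological invariant of the pair $(X,C)$, so one may hope that the topology of the pair sees all of $\pi_1(U_L)$. Hain \cite{Hain} proposed relative mapping class groups for this purpose in the case of projective hypersurfaces. Recently Salter \cite{Sal26} analyzed two families of linear systems of hyperelliptic curves on Hirzebruch surfaces, and found $\remb$ to be injective for one and not for the other. He notes that for sufficiently ample linear systems it is unknown how much the relative and embedded monodromies detect beyond $\rtop$.

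Our first main result says that a free group of loops is invisible to every homeomorphism invariant of the pair, on any surface.

\begin{maintheorem}\label{main:top}
Let $X$ be a smooth projective surface and let $L$ be $5$-jet ample, or let $X = \CP^2$ and $L = \cO(d)$ with $d \ge 4$. Then $\ker(\rhom)$ contains a nonabelian free group.
\end{maintheorem}

The range for plane curves is sharp, since for $d \le 3$ even $\rtop$ has finite kernel \cite{DL}.

Our second result says what $\rhom$ does detect. Suppose that the surface $X$ is simply connected. Then $\pi_1(X \setminus C)$ is cyclic \cite{Nori}, of order the divisibility of $c_1(L)$. Let $Y \to X$ be the corresponding branched cover, and let $\rho'$ be the monodromy action on $H_2(Y;\Z)$, taken modulo deck transformations. For plane curves this is the representation of Carlson--Toledo.

\begin{maintheorem}\label{main:solvable}
Let $X$ and $L$ be as in Theorem \ref{main:top}, with $X$ simply connected. Then $\ker(\rhom)$ is contained in $\ker(\rtop) \cap \ker(\rho')$, and the quotient is solvable.
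\end{maintheorem}

Up to a solvable group, then, the two representations compared in \cite{Sal24} carry all the information in $\rhom$. If $c_1(L)$ is primitive then $Y = X$, and $\rtop$ alone does so.

The remaining results concern the smooth category and the finest of these representations.

\begin{maintheorem}\label{main:smooth}
Let $X$ be a smooth hypersurface section, of degree at least two, of a smooth threefold in $\CP^N$, and let $L = \cO_X(d)$ with $d \ge 2$. Then $\ker(\remb)$ contains a nonabelian free group. In particular this holds for every smooth complete intersection surface other than a plane.
\end{maintheorem}

\begin{maintheorem}\label{main:high}
Let $n \ge 3$. Suppose that $L$ is $5$-jet ample if $n$ is even, and $11$-jet ample if $n$ is odd. Then $\ker(\remb)$ contains a nonabelian free group. The same holds for hypersurfaces of degree $d$ in $\CP^n$, provided that $d \ge 4$ if $n$ is even and $d \ge 10$ if $n$ is odd.
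\end{maintheorem}

The kernel of $\pi_1(\Gr(C,X)) \to \pi_0\Diff(X,C)$ is a quotient of the abelian group $\pi_1\Diff(X)$. It therefore suffices to prove Theorems \ref{main:smooth} and \ref{main:high} for $\rdiff$ and pass to a commutator subgroup. The free group of Theorem \ref{main:high} survives in the fundamental group of the moduli stack of hypersurfaces, since the image of $\pi_1(\mathrm{PGL}_{n+1}(\C))$ is finite. So the relative mapping class groups of \cite{Hain} do not remove the large monodromy kernel.

We do not decide whether $\ker(\rdiff)$ contains a nonabelian free group for plane curves. The proof of Theorem \ref{main:top} uses Freedman's disc embedding theorem, and its isotopies are only topological. It does give an alternative: for each $d \ge 4$, either $\ker(\rdiff)$ contains such a group, or algebraic monodromy produces a nonabelian free group of exotic mapping classes of the pair $(\CP^2,C)$.

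\para{Ideas and precedents} The loops must be detected by something other than topology, and we use Floer cohomology in the affine variety $X \setminus C$. The calculation adapts that of Khovanov--Seidel \cite{KS} to Lagrangians lying over closed curves, of the kind studied by Lekili--Maydanskiy \cite{LM}. For related groups of symplectomorphisms see Keating \cite{Keating} and Hacking--Keating \cite{HK}. The smooth isotopy behind Theorem \ref{main:smooth} is a relative version of the one behind Seidel's knotted Lagrangian spheres \cite{Seidel}. For the other theorems, the Whitney trick gives many commutation relations in the mapping class group of the pair. A short computation in the Artin group of type $E_6$ turns these relations into a nilpotence statement, which no nonabelian free group can satisfy.

\para{A remark on terminology} The integer $n$ is always a complex dimension. A line bundle is {\em $k$-jet ample} if its sections surject onto $\bigoplus_i L \otimes \cO/\mathfrak m_{p_i}^{k_i}$ whenever the points $p_i$ are distinct and $\sum k_i = k+1$. The $k^{th}$ power of a very ample bundle is an example. We write $Q(z) = z_1^2 + \dots + z_n^2$ and $[g,h] = ghg^{-1}h^{-1}$. We will use repeatedly that a nontrivial normal subgroup of a nonabelian free group is nonabelian and free. Our reference for singularity theory is \cite{AGZV}.

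\para{Organization} Section \ref{section:floer} gives a criterion for a set of loops to generate a free subgroup of $\pi_1(U_L)$, and Section \ref{section:smooth} deduces Theorem \ref{main:smooth}. The nilpotence statement is proved in Section \ref{section:whitney}. It is applied to Theorems \ref{main:top} and \ref{main:high} in Section \ref{section:kernel}, and to Theorem \ref{main:solvable} in Section \ref{section:solvable}.

\section{Free subgroups via exact Lagrangians}\label{section:floer}

The main result of this section is Proposition \ref{prop:free}.

\subsection{The action on Lagrangians}
For a Liouville domain $N$, let $\cL(N)$ be the set of closed exact Lagrangian submanifolds of its completion, modulo isotopy through such submanifolds. Let $\hf(\Lambda,\Lambda')$ be the dimension of Floer cohomology with $\Z/2$ coefficients. We use three known facts.
\begin{enumerate}[(F1)]
\item A smooth family of Liouville domains $N_b$ gives a local system of sets $\cL(N_b)$ preserving $\hf$, and a smooth family of closed exact Lagrangians is a flat section \cite[Proposition 11.8]{CE}.
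\item A Liouville subdomain $N' \subset N$ gives a map $\cL(N') \to \cL(N)$ that is compatible with families and preserves $\hf$ \cite[Lemma 7.2]{AS}.
\item \cite[Proposition 5.15]{KS} Let $\iota$ be an involution of $N$ preserving the Liouville form, and let $\Lambda, \Lambda'$ be invariant closed exact Lagrangians meeting cleanly. Suppose that $\Lambda \cap \Lambda'$ has an invariant Morse function whose critical points are exactly its fixed points. Suppose also that no continuous map $[0,1]^2 \to N^\iota$ sends the top and bottom edges into $\Lambda$ and $\Lambda'$ and collapses the two sides to distinct points. Then $\hf(\Lambda,\Lambda')$ is the number of fixed points in $\Lambda \cap \Lambda'$.
\end{enumerate}

Normalize $d^c$ so that $dd^c \log\abs{w}^2$ is the unit mass at $0 \in \C$. Give $L$ a metric of positive curvature. If $C = \{s = 0\}$ is smooth, then $\phi_s = -\log \|s\|^2$ is an exhausting strictly plurisubharmonic function on $X \setminus C$. It has no critical points near $C$, uniformly over compact subsets of $U_L$. Its large sublevel sets are therefore Liouville domains for $d^c\phi_s$, and by (F1) the group $\pi_1(U_L)$ acts on a set that we denote $\cL(X \setminus C)$. The choice of metric is immaterial, as these metrics form a convex set. The construction also applies when $X$ itself varies in a family.

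\subsection{Two models}
Each model consists of a variety $\overline Z$ and a family of sections $\sigma_a$ of $\cO(k)$.

\para{Model I} Fix $m \ge 2$ and $k \in \{2m, 2m+1\}$. Let $\overline Z = \CP^n$, with coordinates $[z_0 : z]$, and set
\[
\sigma_a = z_0^{k-2m} \prod_{i=1}^m (Q(z) - a_i z_0^2), \qquad q(w) = w, \qquad \kappa = 0.
\]
The basepoint is the tuple $a$ of $m^{th}$ roots of unity. Let $\Delta_i$ be the set of parameters obtained by fixing $a_j$ for $j \ne i$ and letting $a_i$ range over a thin closed disc. This disc follows the segment from the base value of $a_i$, which lies on its boundary, to $0$, which lies in its interior.

\para{Model II} Fix $n = 2$, $m = 1$ and $k \ge 2$. Let $\overline Z = \{Q(z) = w^2 - z_0^2\} \subset \CP^3$, and set
\[
\sigma_a = z_0^{k-1}(w - a_1 z_0), \qquad q(w) = w^2 - 1, \qquad \kappa = 1.
\]
The basepoint is $a_1 = 0$. Let $\Delta_1, \Delta_2$ be similar thin discs following the segments from $0$ to $1$ and $-1$, meeting only at $0$.

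\medskip
In either model, let $T_j$ be the loop $\partial \Delta_j$, let $\Omega$ be the wedge of these loops, and let $F = \pi_1(\Omega)$. The chart $z_0 = 1$ of $\overline Z$ is $\{(z,w) : Q(z) = q(w)\}$. In this chart the Fubini--Study potential $-\log\|\sigma_a\|^2$ on $Z_a = \overline Z \setminus \{\sigma_a = 0\}$ is
\[
\phi_a = k \log(1 + \abs{z}^2 + \kappa \abs{w}^2) - \sum_{i=1}^m \log \abs{w - a_i}^2.
\]
Let $\Sigma_a \subset Z_a$ be the algebraic curve $z_2 = \dots = z_n = 0$. On a fiber of $w$, the function $\abs{z}^2$ is critical only when $z$ is a complex multiple of a real vector. So every critical point of $\phi_a$ is $\mathrm O(n)$-equivalent to a point of $\Sigma_a$. (When $k = 2m$ in Model I, the same is seen at infinity by restricting to $z_0 = 0$.) On $\Sigma_a$ the function $\phi_a$ has logarithmic poles at the punctures, and no critical points near them. We may therefore fix $c$ larger than all critical values of $\phi_a$ for $a \in \Omega$, and form the family of Liouville domains $N_a = \{\phi_a \le c\}$.

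\begin{definition}
A family $C_a \in U_L$, $a \in \Omega$, {\em contains the model} if the associated Liouville domains in $X \setminus C_a$ contain a family of Liouville subdomains that can be deformed to the family $N_a$.
\end{definition}

The Liouville condition is open. So a family contains the model if neighborhoods of the $N_a$ embed in $X \setminus C_a$, smoothly in $a$, in such a way that the potentials (up to constants) and the Liouville forms are sufficiently $C^1$-close to those of the model.

\begin{proposition}\label{prop:free}
If a family contains the model, then no nontrivial element of $F$ acts trivially on $\cL(X \setminus C)$. In particular $F \to \pi_1(U_L)$ is injective.
\end{proposition}

Mark the $w$-sphere at $\infty$, at the points $a_i$ and at the zeros of $q$. Call a simple closed curve in $\C$ {\em elementary} if it avoids the marked points and encloses exactly two of them, one $a_i$ and one zero of $q$. The loop $T_j$ acts on the marked sphere as the Dehn twist about an elementary curve $\gamma_j$, and distinct curves $\gamma_j$ have positive geometric intersection number. The group $F$ is the point-pushing group of $0$ in Model I and of $a_1$ in Model II. It thus embeds in the mapping class group of the marked sphere \cite[Section 4.2]{FM}.

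\begin{lemma}\label{lemma:rank}
There is an $F$-equivariant map $\gamma \mapsto \Lambda_\gamma$ from isotopy classes of elementary curves to $\cL(N_a)$, such that $\hf(\Lambda_\gamma, \Lambda_\delta) = 2\, i(\gamma,\delta)$ whenever $i(\gamma,\delta) > 0$.
\end{lemma}

\begin{proof}
Increasing $c$ does not change $\cL(N_a)$, so we may work in all of $Z_a$. Define
\[
\Lambda_\gamma = \{(z,w) : w \in \gamma,\ z \in \sqrt{q(w)} \cdot S^{n-1}\}, \qquad S^{n-1} \subset \R^n.
\]
The form $d^c\phi_a$ is $\mathrm O(n)$-invariant, and along $\Lambda_\gamma$ it vanishes on the orbit directions. Its restriction to $\Lambda_\gamma$ is thus pulled back from $\gamma$, so $\Lambda_\gamma$ is Lagrangian. Restricting to $\Sigma_a$ identifies the form on $\gamma$ as
\[
d^c\Big(\psi - \sum \log\abs{w-a_i}^2\Big), \qquad \psi = k\log(1 + \abs{q(w)} + \kappa\abs{w}^2).
\]
The measure $\alpha = dd^c\psi$ has no atoms and is a positive area form away from the zeros of $q$. Its total mass is $k/2$ in Model I and $k$ in Model II, hence at least two. By Stokes' theorem, $\Lambda_\gamma$ is exact if and only if $\gamma$ encloses area one. Call such a curve {\em balanced}. Any elementary curve, and any isotopy between balanced curves, can be made balanced by pushing inward or outward. This defines the map. A path of parameters $a$ is realized by an area-preserving isotopy of $\C$ supported away from the zeros of $q$. Such an isotopy keeps a curve balanced, so equivariance follows from (F1).

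Now suppose that $i(\gamma,\delta) > 0$. The quotient of $\Sigma_a$ by $z_1 \mapsto -z_1$ is the marked $w$-sphere, viewed as a hyperbolic orbifold with cusps and cone points of order two. Each side of an elementary curve contains a cusp and another marked point. So $\gamma$ and $\delta$ are represented by simple closed geodesics that avoid the cone points and cross $i(\gamma,\delta)$ times. Choose an area form, equal to $\alpha$ near the marked points and of the same total mass, that gives area $1/2$ to each of three sets: the points enclosed by both curves, by $\gamma$ only, and by $\delta$ only. Moser's theorem gives a diffeomorphism, isotopic to the identity relative to the marked points, after which both curves are balanced. They remain geodesics for the transported hyperbolic metric.

We apply (F3) to the involution $\iota$ that negates $z_2, \dots, z_n$. The two Lagrangians meet cleanly in one sphere $S^{n-1}$ over each point of $\gamma \cap \delta$. The first coordinate on $S^{n-1}$ is an invariant Morse function whose critical points are the two fixed points. The only component of the fixed locus meeting the Lagrangians is $\Sigma_a$, which they meet in closed geodesics. Distinct geodesics in the hyperbolic plane meet at most once, so there is no square as in (F3). Hence $\hf(\Lambda_\gamma,\Lambda_\delta) = 2\,i(\gamma,\delta)$.
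\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Suppose that $f \in F$ acts trivially. By (F1) and (F2),
\[
\hf(\Lambda_{f\gamma},\Lambda_\delta) = \hf(\Lambda_\gamma,\Lambda_\delta)
\]
for all elementary $\gamma$ and $\delta$. Take $\gamma = \gamma_j$ and $\delta = T_j^r(\gamma_l)$ with $l \ne j$. Then $i(\gamma_j,\delta)$ is independent of $r$. If $i(f\gamma_j,\gamma_j) > 0$, then $i(f\gamma_j,\delta) \to \infty$ as $r \to \infty$ \cite[Proposition 3.4]{FM}, contradicting Lemma \ref{lemma:rank}. So $f\gamma_j$ and $\gamma_j$ can be made disjoint. As they enclose the same marked points, they are isotopic. Thus $f$ commutes with every $T_j$, and $f = 1$.
\end{proof}

\subsection{Thimbles}\label{subsection:thimbles}
We recall a description of the monodromy of a meridian of the discriminant. Near a nodal member, the hypersurface is locally $\{Q(z) = \eta\}$ with $\eta > 0$, and it bounds the disc $\{z \in \R^n : Q(z) \le \eta\}$. Transporting this disc back to the basepoint by an ambient isotopy gives a {\em thimble} $D \subset X$, an embedded $n$-disc with $D \cap C = \partial D$. The local monodromy is supported in a ball, which together with its intersection with $C$ is a regular neighborhood of $(D,\partial D)$. Conjugating by an isotopy of the pair that shrinks this ball, we see that {\em the relative monodromy of the meridian has a smooth representative supported in any prescribed neighborhood of $D$}.

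\section{Theorem \ref{main:smooth}: monodromy kernel via a nodal surface}\label{section:smooth}

\begin{proof}[Proof of Theorem \ref{main:smooth}]
Let $X'$ be the threefold and let $e \ge 2$ be the degree of the hypersurface section. We first treat a section close to a nodal one, and then move to the given $X$.

By Bertini's theorem there is a form $f$ of degree $e$ such that $X_0 = X' \cap \{f = 0\}$ has a single singular point $p$, a node. Choose affine coordinates $(z_1,z_2,w,y)$ on $\CP^N$, centered at $p$, in which $T_pX' = \{y = 0\}$ and $f|_{X'} = Q(z) - w^2 + O(3)$. Choose a form $s_0 = w + O(2)$ of degree $d$ such that $X_0 \cap \{s_0 = 0\}$ is smooth away from $p$. This is possible by Bertini's theorem, since $d \ge 2$. For small $\eps > 0$ and $a \in \Delta_1 \cup \Delta_2$, put
\[
X_\eps = X' \cap \{f + \eps^2 = 0\}, \qquad C_a = X_\eps \cap \{s_0 = \eps a\}.
\]
The surface $X_\eps$ is smooth. Divide all coordinates by $\eps$, and use the Fubini--Study metric of the rescaled coordinates. As $\eps \to 0$, the surfaces, curves and potentials converge on compact sets to those of Model II with $k = d$.

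The curves $C_a$ have no singularities outside a fixed rescaled ball. Away from $p$ this holds because smoothness is open. Near $p$, use $(z, s_0)$ as coordinates on $X'$. On the slice $s_0 = \eps a$ the function $f$ has a unique critical point, and it lies at distance $O(\eps)$ from $p$. Hence $T_1$ and $T_2$ are meridians of the discriminant, and by Proposition \ref{prop:free} they generate a free group acting faithfully on $\cL(X_\eps \setminus C)$.

We claim that $\rdiff(T_1)$ and $\rdiff(T_2)$ commute. Write the model as $uv = w^2 - 1$, with $C = \{w = 0\}$. The two thimbles are
\[
D_1 = \{\abs{u} = \abs{v},\ w \in [0,1]\}, \qquad D_2 = \{\abs{u} = \abs{v},\ w \in [-1,0]\}.
\]
The flow $(u,v,w) \mapsto (e^t u, e^{-t} v, w)$ preserves $C$. Since $uv \ne 0$ over $w = 0$, it moves $D_1$ off $D_2$. We cut off the flow and transfer it to the nearby pair $(X_\eps,C)$. By Section \ref{subsection:thimbles} the two monodromies have representatives with disjoint supports, which proves the claim. So $[F,F] \le \ker(\rdiff)$ for $X_\eps$.

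Finally, let $\cU$ be the space of pairs consisting of a smooth section of $X'$ of degree $e$ and a form of degree $d$ cutting out a smooth curve on it. Both $\rdiff$ and the action on Lagrangians are defined on $\pi_1(\cU)$. By Zariski's theorem, $T_1$ and $T_2$ are represented by loops in a general Lefschetz pencil of forms of degree $d$ on $X_\eps$. The pairs consisting of a smooth section and such a Lefschetz pencil form a connected Zariski-open set, over which the smooth members of the pencils form a fiber bundle. So we can transport both loops along a path to a pencil on $X$. The resulting elements of $\pi_1(U_L)$ still generate a free group acting faithfully on Lagrangians, and still commute under $\rdiff$.

For the last assertion, let $X$ be cut out by $f_1, \dots, f_c$, all of degree at least two, with $f_c$ of least degree. By Bertini's theorem the forms $f_i + g_i f_c$ with $i < c$ and $g_i$ general cut out a smooth threefold, of which $X$ is a section.
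\end{proof}

\section{Thimbles and the Whitney trick}\label{section:whitney}

We work with a region $W \subset X$ and an open set $V \subset \abs{L}$ of one of two kinds.
\begin{itemize}
\item {\em Global case.} The variety $X$ is a simply connected surface or is $\CP^n$. We take $W = X$ and $V = \abs{L}$.
\item {\em Local case.} Some member of $\abs{L}$ has a single singular point. We take $W$ to be a Milnor ball at that point, and $V$ to be a small ball about that member. All members of $V$ are smooth outside the interior of $W$ and transverse to $\partial W$.
\end{itemize}
Let $\sD \subset V$ be the discriminant, take $C \in V \setminus \sD$, and set $G = \pi_1(V \setminus \sD)$. The hypersurface $\sD$ is irreducible, being the image of the smooth connected incidence variety or of a germ of it. So all meridians in $G$ are conjugate. The group $\pi = \pi_1(W \setminus C)$ is cyclic and is generated by a meridian of $C$. In the local case it is $\Z$, since $C \cap W$ is a Milnor fiber. We impose one hypothesis:
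\begin{equation}\tag{E}\label{E}
\parbox{0.85\textwidth}{$V$ contains a member with a single singular point, of type $E_6$, at which $V$ is versal.}
\end{equation}

Let $\Gamma = \pi_0\Homeo(X,C)$ if $n = 2$ and $\Gamma = \pi_0\Diff(X,C)$ if $n \ge 3$, and let $\rho\colon G \to \Gamma$ be the relative monodromy. Let $\cG$ be the group of diffeomorphisms of $(X,C)$ that are supported in the interior of $W$ and preserve both orientations. Every element of $\rho(G)$ has a representative in $\cG$. Let $\cG_0 \le \cG$ be the subgroup of elements that are the identity near $C$.

Let $M$ be the complement in $W$ of a thin open tubular neighborhood of $C$, and let $\widetilde M$ be its universal cover. The boundary $\partial \widetilde M$ is connected. So $g \in \cG_0$ has a lift $\tilde g$ that is the identity on the boundary, once the neighborhood is thin enough. The {\em variation} of $g$ is
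\[
\Var(g)\colon H_n(\widetilde M, \partial \widetilde M) \to H_n(\widetilde M), \qquad [c] \mapsto [\tilde g c - c].
\]
It satisfies
\begin{equation}\label{eq:var}
\Var(gh) = \Var(g) + \tilde g_* \Var(h).
\end{equation}
The elements of zero variation form a normal subgroup $\cJ$ of $\cG$. Let $J \le \Gamma$ be its image, which is normalized by $\rho(G)$. For $x \in G$, let $J_x \le J$ be the subgroup generated by the commutators $[g,\rho(x)]$ with $g \in J$. The main result of this section is the following.

\begin{proposition}\label{prop:nilpotent}
Assume \eqref{E}. For every meridian $x \in G$, the group $J_x$ is nilpotent of class at most two.
\end{proposition}

\subsection{Separating discs}
We write $\lambda$ for intersection numbers with values in $\Z[\pi]$. We need the following case of the disc embedding theorem (\cite[Theorem 5.1A]{FQ}, \cite[Theorem A]{PRT}). Let $A_i$ be generically immersed proper discs, with disjoint embedded boundaries, in an oriented $4$-manifold with cyclic fundamental group. If there are spheres $g_i$ with $\lambda(A_i,g_j) = \delta_{ij}$ and $\lambda(g_i,g_j) = 0$, then there are disjoint locally flat discs with the same framed boundaries as the $A_i$. The next lemma follows from it by standard techniques of Casson and Freedman--Quinn.

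\begin{lemma}\label{lemma:whitney}
Let $D_1, D_2 \subset M$ be properly embedded smooth $n$-discs with disjoint boundaries and $\lambda(D_1,D_2) = 0$. If $n = 2$, assume also:
\begin{enumerate}[(i)]
\item $\pi_1(M \setminus D_i) \to \pi$ is an isomorphism for $i = 1,2$;
\item there are $S_1, S_2 \in \pi_2(M)$ with $\lambda(S_1,D_1) = \lambda(S_2,D_2) = 1$, $\lambda(S_1,D_2) = 0$ and $w_2(S_1) = 0$.
\end{enumerate}
Then $D_1$ can be moved off $D_2$ by an ambient isotopy supported in the interior of $M$. The isotopy is smooth if $n \ge 3$ and topological if $n = 2$.
\end{lemma}

\begin{proof}
For $n \ge 3$ this is the Whitney trick. Let $n = 2$ and make the discs transverse. Let $M_0$ be the exterior of $D_1 \cup D_2$, and let $\mu_i$ be a meridian of $D_i$.

We first arrange that $\pi_1(M_0) = \pi$. Let $K$ be the kernel of $\pi_1(M_0) \to \pi$. By (i), $K$ is the normal closure of $\mu_1$, and it is also the normal closure of $\mu_2$. For the $\pi$-cover of $M_0$ there is an exact sequence
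\begin{equation}\label{eq:exact}
H_2(\widetilde M_0) \to H_2(\widetilde M) \to \Z[\pi]^2 \to H_1(K) \to 0,
\end{equation}
whose middle map is intersection with $D_1$ and $D_2$. By (ii), $K$ is perfect. So $\mu_1$ lies in the normal closure of finitely many commutators $[g \mu_1 g^{-1}, \mu_2]$. A finger move of $D_1$ through $D_2$, along a suitable arc, changes $\pi_1(M_0)$ by killing such a commutator \cite[Lecture I]{Casson}. It is an isotopy of $D_1$, and it preserves the hypotheses. After finitely many such moves $\mu_1$ is trivial, and so $K = 1$.

A null-homotopy of $\mu_1$ now gives an immersed sphere $S$ that meets $D_1$ once and misses $D_2$. Choose its lift so that $\lambda(S,D_1) = 1$. By \eqref{eq:exact}, the class $S_1 - S$ comes from $\pi_2(M_0)$. After adding this class to $S$, we may assume that $S$ has even normal Euler number.

Since $\lambda(D_1,D_2) = 0$, the intersection points can be paired by disjoint Whitney circles that are null-homotopic in $M$. Pushed into $\partial M_0$, these circles bound immersed discs $A_j \subset M_0$. Interior twists change the framing of $A_j$ by even numbers. A boundary twist about $D_1$, followed by tubing the new intersection point into $S$, changes it by an odd number. So we may assume that each $A_j$ has the Whitney framing.

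Take a Clifford torus at one of the two points paired by $A_j$, lying in a collar of $\partial M_0$. It meets $A_j$ once and misses the other discs. Its fundamental group is generated by meridians of $D_1$ and $D_2$, so it lifts to the simply connected space $\widetilde M_0$ and defines a class $g_j \in \pi_2(M_0)$. For suitable lifts and orientations, $\lambda(A_i,g_j) = \delta_{ij}$. The tori are disjoint and have trivial normal bundles, so $\lambda(g_i,g_j) = 0$. The disc embedding theorem gives disjoint, framed, locally flat Whitney discs. Whitney moves across them give the isotopy.
\end{proof}

\subsection{Commutation relations}
Call an unordered pair of meridians in $G$ {\em split} if it arises as follows. Some member of $V$ has exactly two singular points, of types $A_2$ and $A_1$, and $V$ is versal there. One meridian comes from each singular point, and both are brought to the basepoint along the same path. Simultaneous conjugation preserves split pairs.

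\begin{lemma}\label{lemma:split}
If $\{x,y\}$ is split, then $J_x$ and $J_y$ commute.
\end{lemma}

\begin{proof}
Let $x$ come from the $A_2$ point. The thimbles $D$ of $x$ and $D'$ of $y$ lie in disjoint balls. Let $g \in \cJ$. We check that $g(D)$ and $D'$, intersected with $M$, satisfy the hypotheses of Lemma \ref{lemma:whitney}. As $\Var(g) = 0$, the discs $g(D)$ and $D$ have the same intersection numbers with $D'$ and with all spheres. In particular $\lambda(g(D),D') = 0$.

Suppose that $n = 2$. All meridians of the cusp are conjugate in its local fundamental group. So we may take the local curve to be $v^2 = u^3 - u$, with $D$ the real disc over $-1 \le u \le 0$. Let $E$ be the thimble over $0 \le u \le 1$, on which $v$ is imaginary. Then $D \cap E$ is a single point of $C$, where the two boundaries cross. The torus of normal circles to $C$ over $\partial E$, pushed slightly into $M$, meets $D$ transversely in one point and meets $E$ in a circle. Compressing it along $E$ gives a sphere $S_1$ that meets $D$ exactly once. This sphere lies in the Milnor ball of the cusp, so it misses $D'$ and has $w_2(S_1) = 0$. Since $\sD$ is irreducible, an element of $\cG$ carries $D$ to $D'$. So $D'$ also has a sphere $S_2$ meeting it exactly once. The spheres $g(S_1)$ and $S_2$ give (i), and the spheres $S_1$ and $S_2$ give (ii).

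By Lemma \ref{lemma:whitney}, an isotopy that is stationary near $C$ moves $g(D)$ off $D'$. By Section \ref{subsection:thimbles}, $g\rho(x)g^{-1}$ commutes with $\rho(y)$ in $\Gamma$. As this holds for all $g \in J$, the group $J_x$ commutes with $\rho(y)$. The identity $h[g,t]h^{-1} = [hg,t][h,t]^{-1}$ shows that $J_x$ is normal in $J$. Hence $J_x$ commutes with every $J$-conjugate of $\rho(y)$, and so with $J_y$.
\end{proof}

We will also use the following observation:
\begin{equation}\label{eq:span}
x \in \langle x_1, \dots, x_r \rangle \quad \Longrightarrow \quad J_x \le J_{x_1} \cdots J_{x_r}.
\end{equation}
Indeed, the product $P$ on the right is normal in $J$. Each $\rho(x_i)$ preserves $P$ and acts trivially on $J/P$, so the same is true of $\rho(x)$.

\begin{proof}[Proof of Proposition \ref{prop:nilpotent}]
By \eqref{E} and \cite{Brieskorn}, the Artin group of type $E_6$ maps to $G$. Label its standard generators so that $e_1, \dots, e_5$ form a chain and $e_0$ is adjacent to $e_3$. The miniversal base is the quotient of a Cartan subalgebra by the Weyl group. Over a face of the chamber, the singularities of the fiber are given by the corresponding subdiagram, whose generators are local meridians \cite[Section 3.3]{AGZV}. Every pair from $\{e_0, e_2, e_4\}$ lies in a subdiagram of type $A_2 + A_1$, obtained by adjoining $e_1$ or $e_5$. So each such pair is split.

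Put $x = e_2$ and $b = e_3$. All meridians are conjugate, so it suffices to treat this $x$. For distinct $u,v \in \{e_0,e_2,e_4\}$, conjugation by $ubv$ sends $u$ to $b$, and sends $v$ to
\[
y_{u,v} = u v^{-1} b\, v u^{-1}.
\]
Hence $\{b, y_{u,v}\}$ is split. Each of the four elements
\[
e_0, \quad e_4, \quad y_{e_0,e_4}, \quad y_{x,e_4}
\]
therefore forms a split pair with $x$ or with $b$. The group they generate contains $b$, by the first three. By the last it then contains $xbx^{-1} = b^{-1}xb$, and so it contains $x$. By Lemma \ref{lemma:split} and \eqref{eq:span}, the subgroup $J_x \cap J_b$ is central in $J_x$.

Set $b' = xbx^{-1}$. Conjugation by $\rho(x)$ preserves $J_x$, so $J_x \cap J_{b'}$ is also central in $J_x$. Since $x = b b' b^{-1}$, we have $J_x \le J_b J_{b'}$. All these groups are normal in $J$, so
\[
[J_x,J_x] \le [J_x,J_b]\,[J_x,J_{b'}] \le (J_x \cap J_b)(J_x \cap J_{b'}),
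\]
which is central in $J_x$.
\end{proof}

\section{Theorems \ref{main:top} and \ref{main:high}: free groups in the kernel}\label{section:kernel}

Set $m = 2$ if $n$ is even and $m = 5$ if $n$ is odd. The hypotheses of the two theorems say that either $L$ is $(2m+1)$-jet ample, or $(X,L) = (\CP^n,\cO(2m))$. We use Model I, with $k = 2m+1$ and $k = 2m$ respectively. Write $P_a(w) = \prod_i (w - a_i)$.

\subsection{Constructing the loops}

\begin{lemma}\label{lemma:family}
There is a pair $(W,V)$ satisfying \eqref{E}, a ball $B \subset W$, and a family $C_a \in V$ for $a \in \bigcup \Delta_i$, with the following properties.
\begin{enumerate}
\item Each $C_a$ is smooth outside the interior of $B$ and is transverse to $\partial B$.
\item There are coordinates $\zeta$ in which $B = \{\abs{\zeta} \le r\}$ with $r$ large, and the equations of the $C_a$ on $B$ are as close as we like to $P_a(Q(\zeta))$.
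\item The restriction of the family to $\Omega$ contains the model.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $L$ is $k$-jet ample, with $k = 2m+1$. Fix coordinates $z$ and a trivialization of $L$ near a point $p$. Let $s_0$ be a general section of the form
\[
s_0 = Q(z)^m + g(z) + O(\abs{z}^{k+1}),
\]
with $g$ homogeneous of degree $k$. Sections vanishing to order $k$ at $p$ have no other base point, so $\{s_0 = 0\}$ is smooth away from $p$. Also $\{g = 0\}$ is transverse to $\{Q = 0\}$ in $\CP^{n-1}$. By Euler's formula, this means that $\nabla g(u)$ is not a multiple of $u$ when $u \ne 0$ and $Q(u) = 0$.

For each multi-index $I$ with $\abs{I} \le k$, choose a section $\tau_I$ with $k$-jet $z^I$. Adding small multiples of these to $s_0$ gives sections
\[
s_a = P_{\eps^2 a}(Q(z)) + g(z) + O(\abs{z}^{k+1}),
\]
where the error term is uniform in $a$ and $\eps$. Put $C_a = \{s_a = 0\}$ and $\zeta = z/\eps$. Then $\eps^{-2m}s_a \to P_a(Q(\zeta))$ on compact sets as $\eps \to 0$.

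We claim that for some $r$ and $r_0$, independent of $\eps$, the function $s_a$ has no critical point with $r\eps \le \abs{z} \le r_0$. At a critical point,
\begin{equation}\label{eq:critical}
2P'_{\eps^2 a}(Q(z))\, z = -\nabla g(z) + O(\abs{z}^{2m+1}).
\end{equation}
Choose $\eta > 0$ so that $\nabla g(u)$ is a definite distance from the line $\C u$ whenever $\abs{u} = 1$ and $\abs{Q(u)} \le \eta$. For small $r_0$, equation \eqref{eq:critical} then forces $\abs{Q(z)} \ge \eta \abs{z}^2$. The roots of $P'_{\eps^2 a}$ have modulus $O(\eps^2)$. So for large $r$, the left side of \eqref{eq:critical} has size at least a constant times $\abs{z}^{2m-1}$. The right side is $O(\abs{z}^{2m})$, a contradiction for small $r_0$. This proves the claim. The case $\eps = 0$ shows that $p$ is an isolated singular point of $s_0$. Take $(W,V)$ to be the local pair of $s_0$, with $W$ inside the ball of radius $r_0$. Then (1) and (2) hold for small $\eps$.

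For (3), complete the $\tau_I$ to a basis of sections by adding sections $\tau'_j$ with zero $k$-jet. Use the Fubini--Study metric with local potential
\[
\log\Big( \sum_I \tbinom{k}{I} \eps^{-2\abs{I}} \abs{\tau_I}^2 + \sum_j \abs{\tau'_j}^2 \Big),
\]
where $\binom{k}{I}$ is the multinomial coefficient. In the coordinates $\zeta$ this converges smoothly on compact sets to $k\log(1 + \abs{\zeta}^2)$. So the family contains the model for small $\eps$.

For \eqref{E}, add to $s_0$ a small multiple of a general section with $4$-jet
\[
z_1^4 + z_2^3 + z_3^2 + \dots + z_n^2.
\]
Give the variables the weights $\frac14, \frac13, \frac12, \dots, \frac12$. All other monomials in the sum have weight greater than one, so the singularity at $p$ has type $E_6$. There are no other singular points, by Bertini's theorem and $5$-jet ampleness. The linear system is versal because it generates $3$-jets.

Now let $(X,L) = (\CP^n,\cO(2m))$, and use the global pair. Put $s_a = \sigma_a + \eps g$ for a general form $g$, and let $\zeta = z/z_0$. Properties (2) and (3) are immediate for small $\eps$. Property (1) needs checking only near the base locus $\{Q = z_0 = 0\}$, where we use local coordinates $(Q,z_0,y)$. At a critical point of $s_a$ we have $\partial_y g = 0$. Since $\{g = 0\}$ is transverse to the base locus, $\abs{g}$ is bounded below at such a point. The derivatives of $\sigma_a$ in $Q$ and $z_0$ are $O(\eps)$ there, and $\sigma_a$ is weighted homogeneous in these variables. Euler's formula gives
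\[
s_a = \eps\big(g + O(\abs{Q} + \abs{z_0})\big) \ne 0,
\]
which proves (1). Finally, \eqref{E} follows as before if $L$ is $5$-jet ample. For quartics, take a general combination of $z_1^4$, $z_0z_2^3$, $z_2^4$, and $z_0^2z_i^2$, $z_i^4$ for $i \ge 3$. The only base point is $[1:0]$, and the singularity there has type $E_6$.
\end{proof}

Each $\Delta_i$ meets the discriminant transversely in one point, so the loops $T_i$ are meridians in $G$. By Proposition \ref{prop:free}, the composite $F \to G \to \pi_1(U_L)$ is injective. We regard $F$ as a subgroup of $G$.

\subsection{Killing the variation}

\begin{lemma}\label{lemma:variation}
Some nontrivial $f \in F$ has $\rho(f) \in J$.
\end{lemma}

\begin{proof}
The thimble of $T_i$ lies in the interior of $B$. Its boundary lies on the component of $C \cap B$ that is close to $\{Q(\zeta) = a_i\}$. Represent $T_i$ by a diffeomorphism supported very near this thimble, and let the free group $F$ act through these diffeomorphisms. Their supports are disjoint near $C$, so $[F,F]$ acts by elements of $\cG_0$.

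Let $H = H_n(B \setminus C; \Z[\pi])$. The group $F$ acts on $H$, using the lifts that are the identity over $\partial B$. Let $K \le F$ be the normal subgroup of elements that act by scalars in $\pm\pi$. It suffices to show that $K \ne 1$. Indeed, $K' = [K,K]$ acts trivially on $H$, and the variation of each of its elements factors through $H$. By \eqref{eq:var}, variation is additive on $K'$. So the nontrivial group $[K',K']$ acts by elements of $\cJ$.

We compute $H$ in the model, where $B \setminus C$ is homotopy equivalent to the complement of $\{P_a(Q) = 0\}$ in $\C^n$, naturally in $a$. Consider the map $Q$ from this complement to $\C \setminus \{a_1, \dots, a_m\}$. The preimage of a small disc about $0$ is contractible. Over the complement $S$ of that disc, $Q$ is a fiber bundle with fiber homotopy equivalent to $S^{n-1}$. The pair $(S,\partial S)$ has homology only in degree one, so the Serre spectral sequence gives
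\[
H \cong H_1(S, \partial S; \Z[\pi] \otimes \mathfrak o).
\]
Here each $a_i$ acts on $\Z[\pi]$ by the generator of $\pi$, and $\mathfrak o$ is the rank-one local system with monodromy $(-1)^n$ about $0$ and trivial monodromy about each $a_i$. Up to scalars, the action of $F$ is its action by mapping classes of $S$.

If $n$ is even then $\mathfrak o$ is trivial, and there is an exact sequence
\[
0 \to H_1(\C \setminus \{a_1, \dots, a_m\}; \Z[\pi]) \to H \to H_0(\{0\};\Z[\pi]).
\]
Each $T_i$ becomes isotopic to the identity when the point $0$ is forgotten, so it acts by a scalar on each outer term. The image of $F$ is therefore solvable, and $K \ne 1$.

If $n$ is odd then $m = 5$. By Bigelow's theorem \cite{Bigelow}, there is a nontrivial pure braid $\beta$ on five strands in the kernel of the Burau representation. Realize $\beta$ in a disc that contains $a_1, \dots, a_5$ but not $0$. Over this disc $\mathfrak o$ is trivial, and $\beta$ changes each path with ends on the boundary by a cycle that is null-homologous with $\Z[\pi]$ coefficients. So $\beta$ acts trivially on $H$. It normalizes the point-pushing group $F$ and acts on it by Artin's representation, which is faithful. Hence some commutator $[\beta,f]$ with $f \in F$ is a nontrivial element of $K$.
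\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorems \ref{main:top} and \ref{main:high}]
By Lemma \ref{lemma:variation}, $F_1 = F \cap \rho^{-1}(J)$ is a nontrivial normal subgroup of $F$, so it is nonabelian and free. It does not centralize $T_1$. Therefore the subgroup $F_2$ generated by the commutators $[f,T_1]$ with $f \in F_1$ is a nontrivial normal subgroup of $F_1$, and is again nonabelian and free. By construction $\rho(F_2) \le J_{T_1}$. Proposition \ref{prop:nilpotent} shows that the nonabelian free group $[F_2,[F_2,F_2]]$ lies in $\ker(\rho)$, and it injects into $\pi_1(U_L)$. Since $\rho$ is $\rhom$ for $n = 2$ and $\rdiff$ for $n \ge 3$, both theorems follow.
\end{proof}

\section{Theorem \ref{main:solvable}: what the relative monodromy detects}\label{section:solvable}

\begin{proof}[Proof of Theorem \ref{main:solvable}]
We use the global pair $(W,V)$, so that $G = \pi_1(U_L)$ and $\rho = \rhom$. Hypothesis \eqref{E} was verified in the proof of Lemma \ref{lemma:family}. Put $I = \ker(\rtop) \cap \ker(\rho')$. An isotopy of the pair restricts to $C$ and lifts to $Y$, so $\ker(\rho) \le I$. We must show that $\rho(I)$ is solvable. A superscript $(j)$ will denote the $j^{th}$ derived subgroup.

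Automorphisms of the oriented normal bundle of $C$ that cover a map isotopic to the identity form, up to isotopy, a quotient of the abelian group $H^1(C;\Z)$. By uniqueness of tubular neighborhoods, the monodromy of each element of $I^{(1)}$ thus has a representative in $\cG_0$. This representative belongs to the subgroup $\cK \le \cG_0$ of elements whose lifts act on $H_2(Y)$ as deck transformations.

The group $\cK^{(1)}$ acts trivially on $H_2(Y)$. The kernel of $H_2(\widetilde M) \to H_2(Y)$ is generated by tori in $\partial\widetilde M$, which are fixed. So $\cK^{(1)}$ acts on $H_2(\widetilde M)$ through an abelian group, and $\cK^{(2)}$ acts trivially. By \eqref{eq:var}, variation is additive on $\cK^{(2)}$, and hence $\cK^{(3)} \le \cJ$. Therefore $\rho(I^{(4)}) \le J \cap \rho(G)$.

The group $G$ is generated by finitely many meridians $x_1, \dots, x_r$. By \eqref{eq:span},
\[
\rho(I^{(5)}) \le [J,\rho(G)] \le J_{x_1} \cdots J_{x_r}.
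\]
By Proposition \ref{prop:nilpotent}, the right side is a product of finitely many nilpotent normal subgroups of $J$, so it is nilpotent by Fitting's theorem. Thus $\rho(I)$ is solvable.
\end{proof}

\end{document}
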